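\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\begin{document}
\title{A short proof of global existence for a viscous compressible two-fluid
model with unconstrained transition to single-phase flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two viscous compressible fluids moving with a common velocity in a
bounded three-dimensional domain. Wen proved that the Dirichlet problem has a
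global weak solution for all data of finite energy and all adiabatic exponents
$\Gamma,\gamma\ge\frac95$, with no comparison between the two densities. We give
a short and self-contained proof of this theorem, for both the explicit and the
implicit pressure law. The Young measure of the two densities is carried by a
ray, and along a ray the pressure is monotone. The endpoint $\frac95$ is reached
by monotone convergence, with no estimate of the size of the oscillations. The
effective viscous flux identity follows from the continuity equation and the
convergence of the kinetic energy, with no div--curl lemma and no commutator of
Riesz transforms. A single argument removes both the artificial viscosity and
the artificial pressure. The proof also covers Lipschitz domains and yields the
energy inequality.
\end{abstract}

{\bf\noindent keywords.} Compressible two-fluid model; global weak solution;
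effective viscous flux; Young measure.

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A mixture of two compressible fluids is often described by a density for each
constituent and one velocity for the whole. This leads to the system
\begin{equation}\label{sys}
\begin{cases}
n_t+\dv(nu)=0,\\
\rho_t+\dv(\rho u)=0,\\
[(\rho+n)u]_t+\dv[(\rho+n)u\otimes u]+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\dv u
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$, where $\Omega\subset\R^3$ is a bounded domain. We
prescribe
\begin{equation}\label{ibc}
\big(\rho,n,(\rho+n)u\big)|_{t=0}=(\rho_0,n_0,M_0),\qquad u|_{\partial\Omega}=0.
\end{equation}
The viscosities are constants with $\mu>0$ and $2\mu+3\lambda\ge0$. The pressure
obeys either the explicit law
\begin{equation}\label{law1}
P=n^\Gamma+\rho^\gamma
\end{equation}
or the implicit law
\begin{equation}\label{law2}
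P=A_+\rho_+^\gamma=A_-\rho_-^\Gamma,\qquad
\rho=\alpha\rho_+,\quad n=(1-\alpha)\rho_-,\quad \alpha\in[0,1],
\end{equation}
with constants $A_\pm>0$. The first law arises in a limit of fluid--particle
models \cite{MV} and in planar magnetohydrodynamics without resistivity
\cite{LiSun}. The second comes from the two-fluid model of \cite{BDGG}.

For a single fluid, global weak solutions were constructed by Lions
\cite{Lions} for $\gamma\ge\frac95$ and by Feireisl, Novotn\'y and
Petzeltov\'a \cite{FNP} for $\gamma>\frac32$. Recent preprints treat smaller
exponents \cite{HPZ,LZ}. In this theory the density is compact because the
pressure increases with it. Pairs of densities are not totally ordered, and
this is the main obstacle for \eqref{sys}. The results closest to ours fall
into two groups.

\begin{itemize}
\item Suppose that one initial density is bounded by a multiple of the other.
Vasseur, Wen and Yu \cite{VWY} solved the problem for \eqref{law1}. They showed
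that the mass fractions are compact, which reduces the pressure to a function
of one oscillating variable. Novotn\'y and Pokorn\'y \cite{NP} reached the
exponent $\frac95$ and treated general laws, including \eqref{law2}. See
\cite{MMMNPZ} for a related model with entropy transport.

\item Without such a bound, existence was proved in one dimension in
\cite{EWZ}, for the Stokes approximation in \cite{BMZ}, and for exponents close
to each other in \cite{VWY}. Wen \cite{Wen} then proved it for arbitrary
$\Gamma,\gamma\ge\frac95$ and both laws. Li and Shou \cite{LiShou} treated
non-monotone pressures on the torus by the quantitative method of Bresch and
Jabin \cite{BJ}. Burtea and Zatorska \cite{BZ} recently used Wen's solutions to
derive a Baer--Nunziato system.
\end{itemize}

The purpose of this paper is to give a simpler proof of Wen's theorem.

\subsection{Main result}

We write $Z=(\rho,n)$ and $R=\rho+n$. The state space is $K=[0,\infty)^2$, and
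$r(z)=z_1+z_2$ for $z\in K$, so that $R=r(Z)$. For
$b\in C(K)\cap C^1(K\setminus\{0\})$ we put
\[
b^\sharp(z)=z\cdot\nabla b(z)-b(z)\quad(z\ne0),\qquad b^\sharp(0)=-b(0).
\]
The internal energy is $G=\frac{\rho^\gamma}{\gamma-1}+\frac{n^\Gamma}{\Gamma-1}$
for \eqref{law1} and
$G=P\big(\frac{\alpha}{\gamma-1}+\frac{1-\alpha}{\Gamma-1}\big)$ for
\eqref{law2}. We shall use only the following properties.
\begin{itemize}
\item[(P1)] $P,G\in C(K)\cap C^1(K\setminus\{0\})$ and $G^\sharp=P$.
\item[(P2)] $P$ and $G$ lie between $C^{-1}(\rho^\gamma+n^\Gamma)$ and
$C(\rho^\gamma+n^\Gamma)$.
\item[(P3)] For each $z\in K$, the function $s\mapsto P(sz)$ is non-decreasing
on $[0,\infty)$.
\end{itemize}
They are evident for \eqref{law1}. For \eqref{law2} and $Z\neq0$, the pressure
is the root of
\begin{equation}\label{root}
\rho\,v_+(P)+n\,v_-(P)=1,\qquad v_+(P)=(A_+/P)^{1/\gamma},\quad v_-(P)=(A_-/P)^{1/\Gamma}.
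\end{equation}
The left side increases with $\rho$ and $n$ and has a negative derivative in
$P$. Hence $P$ is smooth off the origin and satisfies (P3). Both terms in
\eqref{root} are at most $1$ and one is at least $\frac12$, which gives (P2).
Finally, $G=\rho e_+(P)+ne_-(P)$ with $e_+=\frac{Pv_+}{\gamma-1}$ and
$e_-=\frac{Pv_-}{\Gamma-1}$, and $e_\pm'=-Pv_\pm'$. Applying $z\cdot\nabla$ to
\eqref{root} gives $(\rho v_+'+nv_-')\,z\cdot\nabla P=-1$. Therefore
$G^\sharp=(\rho e_+'+ne_-')\,z\cdot\nabla P=P$.

The data have finite energy, that is,
\begin{equation}\label{data}
0\le\rho_0\in L^\gamma(\Omega),\qquad 0\le n_0\in L^\Gamma(\Omega),\qquad
M_0=\sqrt{\rho_0+n_0}\,\omega_0,\quad \omega_0\in L^2(\Omega)^3,
\end{equation}
with $\omega_0=0$ where $\rho_0+n_0=0$. We set $Q_T=\Omega\times(0,T)$,
abbreviate $L^p(0,T;X(\Omega))$ to $L^pX$, and omit $dx$ and $dt$ from
integrals. We also write
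\[
a(u,w)=\mu\nabla u:\nabla w+(\mu+\lambda)\dv u\,\dv w ,
\]
and note that $a(u,u)\ge\mu|\nabla u|^2$ and $2\mu+\lambda>0$.

\begin{definition}\label{def}
A triple $(\rho,n,u)$ with $\rho,n\ge0$ is a global weak solution of
\eqref{sys}--\eqref{ibc} if the following hold for every $T>0$.
\begin{itemize}
\item $\rho\in L^\infty L^\gamma$, $n\in L^\infty L^\Gamma$,
$\sqrt R\,u\in L^\infty L^2$ and $u\in L^2H^1_0$.
\item System \eqref{sys} holds in $\mathcal D'(Q_T)$. After extension by zero,
its first two equations hold in $\mathcal D'(\R^3\times(0,T))$.
\item The functions $\rho$, $n$, $Ru$ are weakly continuous in time and equal
$\rho_0$, $n_0$, $M_0$ at $t=0$.
\item For $f=\rho,n$ and every $b\in C^1(\R)$ that is constant for large
arguments,
\[
b(f)_t+\dv(b(f)u)+[fb'(f)-b(f)]\dv u=0\quad\text{in }\mathcal D'(Q_T).
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $\Gamma,\gamma\ge\frac95$, let $\Omega\subset\R^3$ be a bounded Lipschitz
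domain, and let $P$ be given by \eqref{law1} or \eqref{law2}. For all data
\eqref{data}, problem \eqref{sys}--\eqref{ibc} has a global weak solution. For
a.e.\ $t>0$ this solution satisfies
\begin{equation}\label{energy}
\int_\Omega\Big(\tfrac12R|u|^2+G(Z)\Big)(t)+\int_{Q_t}a(u,u)
\le\int_\Omega\Big(\tfrac12|\omega_0|^2+G(Z_0)\Big).
\end{equation}
\end{theorem}

\begin{remark}
For domains of class $C^{2+\nu}$, the existence statement is
\cite[Theorem 1.2]{Wen}. The proof below applies to every pair $(P,G)$ that
satisfies (P1)--(P3).
\end{remark}

We keep the general scheme of \cite{Lions,FNP}: artificial viscosity and
pressure, a pressure estimate, the effective viscous flux, and the function
$R\log R$. The proof differs from \cite{Wen} in four places.

\begin{itemize}
\item \emph{The pressure inequality.} The Euclidean norm $|Z|$ obeys the
continuity equation. This forces equality in the triangle inequality for the
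Young measure of the densities, so that measure is carried by a ray. There (P3)
and Chebyshev's inequality give the required sign. This replaces the
decomposition of the pressure, the estimates of its derivatives and the use of
Egorov's theorem in \cite{Wen}. The mechanism is the variable reduction of
\cite{VWY,NP}, in the form familiar from Reshetnyak's continuity theorem
\cite{Res}. Young measures and Chebyshev's inequality are also used with the
effective viscous flux in \cite{BZ,LZ}.

\item \emph{The endpoint.} To include $\frac95$, \cite{Wen} bounds the
oscillations of the truncated densities in $L^{\min\{\Gamma,\gamma\}+1}$. No
such bound is needed. The two quantities to be compared increase to the same
function in $L^2$, so their difference tends to zero in $L^2$. For one fluid,
Lions \cite{Lions} also reaches the endpoint without such a bound.

\item \emph{The effective viscous flux.} The usual proof of Lions' identity,
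which \cite{Wen} quotes, treats the inertial term by the div--curl lemma or by
commutators of Riesz transforms. We replace the velocity in the momentum by a
smooth field. The error is controlled by the relative kinetic energy, and the
continuity equation disposes of the rest. The relative kinetic energy appears
in \cite{LZ} for another purpose, but we have not seen it used in this way.

\item \emph{The approximation.} While the artificial viscosity is present, $P$
is only a lower-order perturbation of the artificial pressure. The energy $G$
enters afterwards, by renormalization, so its second derivatives are never
computed. The two artificial terms are removed by one proposition.
\end{itemize}

No existence or compactness theorem for compressible fluids is quoted.
Section~\ref{s2} collects the general tools. Section~\ref{s3} constructs
approximate solutions, and Section~\ref{s4} proves their compactness.
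Theorem~\ref{main} follows in Section~\ref{s5}. Subsequences are not
relabelled, and a diagonal argument over $T=1,2,\dots$ is understood each time
one is extracted.

\section{Some useful tools}\label{s2}

The first lemma is the renormalization theorem of DiPerna and Lions \cite{DL},
in the form we need.

\begin{lemma}\label{ren}
Let $Z\in L^2(Q_T;K)$, $u\in L^2H^1_0$ and $Z_0\in L^1(\Omega;K)$ satisfy
\[
\int_{Q_T}Z(\varphi_t+u\cdot\nabla\varphi)+\int_\Omega Z_0\varphi(0)=0
\qquad\text{for all }\varphi\in C_c^\infty(\R^3\times[0,T)).
\]
Let $b\in C(K)\cap C^1(K\setminus\{0\})$ satisfy $|b|+|b^\sharp|\le C(1+|z|^m)$,
where $m\ge0$, $|Z|^m\in L^2(Q_T)$ and $|Z_0|^m\in L^1(\Omega)$. Then, for the
same $\varphi$,
\begin{equation}\label{ren1}
\int_{Q_T}\Big[b(Z)(\varphi_t+u\cdot\nabla\varphi)-\varphi\,b^\sharp(Z)\dv u\Big]
+\int_\Omega b(Z_0)\varphi(0)=0 .
\end{equation}
In particular,
\begin{gather}
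\int_\Omega b(Z(t))+\int_{Q_t}b^\sharp(Z)\dv u=\int_\Omega b(Z_0)
\quad\text{for a.e. }t,\label{ren2}\\
\int_{Q_T}\big[b(Z)+(T-t)\,b^\sharp(Z)\dv u\big]=T\int_\Omega b(Z_0).\label{ren3}
\end{gather}
\end{lemma}

\begin{proof}
Constants satisfy \eqref{ren1}, so we may assume $b(0)=0$. Extend $Z$, $Z_0$
and $u$ by zero, and let $Z^\eta$ be the mollification of $Z$ in $x$. Since
$Z\in L^2L^2$ and $u\in L^2H^1$, \cite[Lemma II.1]{DL} shows that
$Z^\eta_t+\dv(Z^\eta\otimes u)\to0$ in $L^1(\R^3\times(0,T))$. If
$b\in C^1_c(K)$, we multiply by $\varphi\nabla b(Z^\eta)$ and let $\eta\to0$ to
obtain \eqref{ren1}.

For general $b$, choose $\chi_j\in C_c^\infty(0,\infty)$ with $0\le\chi_j\le1$,
$\chi_j=1$ on $[1/j,j]$ and $|s\chi_j'(s)|\le C$. Put $b_j=\chi_j(|z|)b$. Then
$b_j\to b$ and $b_j^\sharp=\chi_jb^\sharp+|z|\chi_j'b\to b^\sharp$ pointwise,
with the bound $C(1+|z|^m)$. Dominated convergence gives \eqref{ren1}. Test
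functions independent of $x$ on $\Omega$ give \eqref{ren2}, and integration in
$t$ gives \eqref{ren3}.
\end{proof}

The next two lemmas are classical. For the Bogovskii operator $\mathcal B$ see
\cite{GHH} or \cite[Theorem 10.11]{FN}. The bounds for $\mathcal N$ are the
Calder\'on--Zygmund estimate and its dual.

\begin{lemma}\label{bog}
Let $\mathcal Nf=\nabla\Delta^{-1}(1_\Omega f)$, where $\Delta^{-1}$ is the
Newtonian potential in $\R^3$. Thus $\dv\mathcal Nf=f$ and
$\curl\mathcal Nf=0$ in $\Omega$. There is also a linear operator $\mathcal B$
with
\[
\dv\mathcal Bf=f-\frac1{|\Omega|}\int_\Omega f,\qquad \mathcal Bf|_{\partial\Omega}=0 .
\]
For every $1<p<\infty$, both operators are bounded from $L^p(\Omega)$ to
$W^{1,p}(\Omega)^3$ and from $(W^{1,p'}(\Omega))^*$ to $L^p(\Omega)^3$.
\end{lemma}

\begin{lemma}[\cite{Ball}, {\cite[Section 3]{Muller}}]\label{young}
Let $Z_k:Q_T\to K$ be bounded in $L^1$. There are a subsequence and probability
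measures $\nu_{x,t}$ on $K$ with the following properties. Here $f\in C(K)$ and
$\av f(x,t)=\int_Kf\,d\nu_{x,t}$.
\begin{itemize}
\item[(i)] If $f(Z_k)$ is bounded in $L^p(Q_T)$, $1<p<\infty$, then
$f(Z_k)\wto\av f$ in $L^p(Q_T)$.
\item[(ii)] If $f\ge0$ and $0\le\phi\in L^\infty(Q_T)$, then
$\int_{Q_T}\phi\av f\le\liminf\int_{Q_T}\phi f(Z_k)$.
\item[(iii)] If $\nu_{x,t}$ is the Dirac mass at $Z(x,t)$ a.e., then $Z_k\to Z$
in measure.
\end{itemize}
\end{lemma}

The last lemma is the standard treatment of the convective terms \cite{Lions}.
We record \eqref{rel} because it also drives our proof of the flux identity.

\begin{lemma}\label{conv}
Let $Z_k$ take values in $K$, and put $R_k=r(Z_k)$. Suppose that $Z_k$,
$\sqrt{R_k}u_k$ and $u_k$ are bounded in $L^\infty L^{9/5}$, $L^\infty L^2$ and
$L^2H^1_0$, respectively. Suppose also that $\int_\Omega Z_k\cdot\zeta$ and
$\int_\Omega R_ku_k\cdot\varphi$ are equicontinuous on $[0,T]$ for all $\zeta$
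and $\varphi$ in dense subsets of $L^{9/2}(\Omega)^2$ and $L^{9/2}(\Omega)^3$.
Then, along a subsequence,
\begin{equation}\label{lim}
\begin{gathered}
Z_k\to Z\ \text{in }C([0,T];L^{9/5}_{\rm weak}),\qquad
R_ku_k\to Ru\ \text{in }C([0,T];L^{9/7}_{\rm weak}),\\
u_k\wto u\ \text{in }L^2H^1_0,\qquad
(Z_k\otimes u_k,\;R_ku_k\otimes u_k)\wto(Z\otimes u,\;Ru\otimes u)\ \text{in }L^1(Q_T),
\end{gathered}
\end{equation}
and
\begin{equation}\label{rel}
\int_{Q_T}R_k|u_k-v|^2\to\int_{Q_T}R|u-v|^2\qquad\text{for every }v\in L^2H^1_0 .
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality, $R_ku_k$ and $Z_k\otimes u_k$ are bounded in
$L^\infty L^{9/7}$. By the Arzel\`a--Ascoli theorem, $Z_k$ and $R_ku_k$
converge in the stated spaces. They also converge in $C([0,T];H^{-1})$, since
$L^{9/7}$ embeds compactly in $H^{-1}$. Pairing with $u_k\wto u$ in $L^2H^1_0$
identifies the limit of $Z_k\otimes u_k$, hence that of $R_ku_k$, and gives
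$\int R_k|u_k|^2\to\int R|u|^2$. Since $v\in L^2L^6$, expanding the square
proves \eqref{rel}. The choice $v=u$ shows that
$R_k(u_k\otimes u_k-u\otimes u)\to0$ in $L^1$. Finally,
$R_ku\otimes u\wto Ru\otimes u$ in $L^1$ because $u\otimes u\in L^1L^3$.
\end{proof}

\section{Existence of solutions to an approximate system}\label{s3}

Fix $\beta=10\max\{\Gamma,\gamma\}$ and put $\Pi_\delta=P+\delta r^\beta$. Note
that $\beta\ge18$ and $P\le C(1+r^{\beta/10})$. We consider
\begin{equation}\label{app}
\begin{cases}
Z_t+\dv(Z\otimes u)=\ep\Delta Z,\\
(Ru)_t+\dv(Ru\otimes u)+\nabla\Pi_\delta(Z)=\mu\Delta u+(\mu+\lambda)\nabla\dv u+\ep\Delta(Ru),
\end{cases}
\end{equation}
with the Neumann condition for $Z$ and the Dirichlet condition for $u$. The
term $\ep\Delta(Ru)$ is taken from \cite{BFH}. The data are, componentwise,
\[
Z_{0,\delta}=\delta+\min\{Z_0,\delta^{-1/(2\beta)}\},\qquad
R_{0,\delta}=r(Z_{0,\delta}),\qquad
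M_{0,\delta}=\sqrt{R_{0,\delta}}\,\omega_0 .
\]
For $\delta=0$ these symbols denote the original data. As $\delta\to0$,
\begin{equation}\label{datalim}
Z_{0,\delta}\to Z_0\ \text{in }L^\gamma\times L^\Gamma,\qquad
M_{0,\delta}\to M_0\ \text{in }L^1,\qquad \delta\int_\Omega R_{0,\delta}^\beta\to0 .
\end{equation}

Let $0\le\ep<1$ and $0<\delta<1$. We call $(Z,u)$ an
\emph{$(\ep,\delta)$-solution} if $Z$ takes values in $K$ and the following
hold for every $T$. First,
\[
R\in L^\infty L^\beta\cap L^{\beta+1}(Q_T),\quad \sqrt Ru\in L^\infty L^2,\quad
u\in L^2H^1_0,\quad \ep\nabla Z\in L^2(Q_T).
\]
Second, for all $\varphi\in C_c^\infty(\R^3\times[0,T))$ and
$w\in C_c^\infty(\Omega\times[0,T))^3$,
\begin{gather}
\int_{Q_T}\big[Z(\varphi_t+u\cdot\nabla\varphi)-\ep\nabla Z\cdot\nabla\varphi\big]
+\int_\Omega Z_{0,\delta}\varphi(0)=0,\label{A1}\\
\int_{Q_T}\big[Ru\cdot(w_t+u\cdot\nabla w+\ep\Delta w)+\Pi_\delta(Z)\dv w-a(u,w)\big]
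+\int_\Omega M_{0,\delta}\cdot w(0)=0.\label{A2}
\end{gather}
Third, for a.e.\ $t$,
\begin{equation}\label{A3}
\int_\Omega\Big(\frac{R|u|^2}2+\frac{\delta R^\beta}{\beta-1}\Big)(t)+\int_{Q_t}a(u,u)
\le\int_\Omega\Big(\frac{|\omega_0|^2}2+\frac{\delta R_{0,\delta}^\beta}{\beta-1}\Big)
+\int_{Q_t}P(Z)\dv u .
\end{equation}

\begin{proposition}\label{exist}
For $\ep,\delta\in(0,1)$ there is an $(\ep,\delta)$-solution such that, for
every $T$,
\begin{equation}\label{bd}
\|R\|_{L^\infty L^\beta}+\|\sqrt Ru\|_{L^\infty L^2}+\|u\|_{L^2H^1_0}
+\sqrt\ep\,\|\nabla Z\|_{L^2(Q_T)}\le C
\end{equation}
with $C$ independent of $\ep$, and
\begin{equation}\label{ent}
\int_{Q_T}\big[b(Z)+(T-t)\,b^\sharp(Z)\dv u\big]\le T\int_\Omega b(Z_{0,\delta})
\qquad\text{for }b=|z|\text{ and }b=r\log r .
\end{equation}
\end{proposition}

The rest of this section proves the proposition.

\subsection{The energy estimate}

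Choose increasing finite-dimensional spaces $X_N\subset C_c^\infty(\Omega)^3$
whose union is dense in $C_c^\infty(\Omega)^3$ for the $C^2$ norm. Given
$v\in C([0,N];X_N)$, the linear Neumann problem
\[
Z_t+\dv(Z\otimes v)=\ep\Delta Z,\qquad Z(0)=Z_{0,\delta},
\]
has a unique weak solution $Z\in L^2H^1$ with $Z_t\in L^2(H^1)^*$; see
\cite[Chapter XVIII]{DaLi}. The weak comparison principle gives
\begin{equation}\label{max}
\delta e^{-\Lambda}\le\rho,\,n\le\|Z_{0,\delta}\|_{L^\infty}e^{\Lambda},\qquad
\Lambda=\int_0^N\|\dv v\|_{L^\infty}.
\end{equation}
The $L^2$ estimate for the difference of two solutions shows that $v\mapsto Z$
is continuous into $C([0,N];L^2)$. For $b\in C^2((0,\infty)^2)$, the test
function $\nabla b(Z)$ gives
\begin{equation}\label{chain}
\frac d{dt}\int_\Omega b(Z)+\int_\Omega b^\sharp(Z)\dv v
+\ep\sum_{i,j}\int_\Omega\partial_{ij}b(Z)\,\nabla Z^i\cdot\nabla Z^j=0 .
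\end{equation}
In particular the total density is determined, and it satisfies
\begin{equation}\label{gmass}
\frac d{dt}\int_\Omega R\zeta=\int_\Omega R(v\cdot\nabla\zeta+\ep\Delta\zeta),
\qquad\zeta\in C_c^\infty(\Omega).
\end{equation}

Next define $u\in C^1([0,N];X_N)$ by requiring, for all $\varphi\in X_N$, that
\begin{equation}\label{gal}
\frac d{dt}\int_\Omega Ru\cdot\varphi
=\int_\Omega\big[Ru\cdot(v\cdot\nabla\varphi+\ep\Delta\varphi)
+\Pi_\delta(Z)\dv\varphi-a(u,\varphi)\big]
\end{equation}
and $\int_\Omega R_{0,\delta}u(0)\cdot\varphi=\int_\Omega M_{0,\delta}\cdot\varphi$.
This is a linear system of ordinary differential equations. By \eqref{max} and
\eqref{gmass}, its mass matrix is positive definite and of class $C^1$. The map
$v\mapsto u$ is continuous on $C([0,N];X_N)$ and takes bounded sets to bounded
subsets of $C^1([0,N];X_N)$, so it is compact. The initial condition implies
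$\int_\Omega R_{0,\delta}|u(0)|^2\le\int_\Omega|\omega_0|^2$.

Taking $\varphi=u$ in \eqref{gal} and $\zeta=\frac12|u|^2$ in \eqref{gmass},
and subtracting, we find
\[
\frac d{dt}\int_\Omega\tfrac12R|u|^2+\int_\Omega\big[a(u,u)+\ep R|\nabla u|^2\big]
=\int_\Omega\Pi_\delta(Z)\dv u .
\]
Suppose that $v=\sigma u$ with $0<\sigma\le1$. Multiply this identity by
$\sigma$ and add \eqref{chain} with $b=\delta r^\beta/(\beta-1)$, for which
$b^\sharp=\delta r^\beta$. This gives
\begin{equation}\label{gen}
\frac d{dt}\int_\Omega\Big(\frac{\sigma R|u|^2}2+\frac{\delta R^\beta}{\beta-1}\Big)
+\int_\Omega\big[\sigma a(u,u)+\ep\delta\beta R^{\beta-2}|\nabla R|^2\big]
\le\sigma\int_\Omega P(Z)\dv u .
\end{equation}
The right side is at most
$\frac\sigma2\int_\Omega a(u,u)+C\int_\Omega(1+R^\beta)$. By Gronwall's lemma,
for $T\le N$,
\begin{equation}\label{gron}
\sup_{t\le T}\int_\Omega\big(\sigma R|u|^2+R^\beta\big)
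+\int_{Q_T}\big(\sigma|\nabla u|^2+\ep|\nabla R^{\beta/2}|^2\big)\le C,
\end{equation}
where $C$ does not depend on $\sigma$, $N$ or $\ep$.

\subsection{Faedo--Galerkin approximation}

Fix $N$. All norms on $X_N$ are equivalent, so \eqref{gron} bounds $\Lambda$
independently of $\sigma$. Then \eqref{max} bounds $R$ from below, and
\eqref{gron} bounds $v=\sigma u$ in $C([0,N];X_N)$. Schaefer's fixed point
theorem \cite[Theorem 11.3]{GT} gives a solution $(Z_N,u_N)$ with $v=u_N$.

This solution satisfies \eqref{A3} by \eqref{gen}. It satisfies \eqref{ent} by
\eqref{chain}, because both functions $b$ are convex. It satisfies \eqref{bd}
by \eqref{gron} and by \eqref{chain} with $b=|z|^2$.

Now let $N\to\infty$. For fixed test functions, \eqref{bd} and the equations
bound the time derivatives of $\int_\Omega Z_N\cdot\zeta$ and
$\int_\Omega R_Nu_N\cdot\varphi$ in $L^2(0,T)$. Hence Lemma~\ref{conv} applies.
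The sequence $Z_N$ converges in $C([0,T];(H^1)^*)$ and is bounded in $L^2H^1$,
so it converges in $L^2(Q_T)$. By \eqref{gron}, $R_N^{\beta/2}$ is bounded in
$L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q_T)$. Since $\frac53\beta>\beta+1$,
it follows that $Z_N\to Z$ in $L^{\beta+1}(Q_T)$. Thus
$\Pi_\delta(Z_N)\to\Pi_\delta(Z)$ in $L^1(Q_T)$ and $P(Z_N)\to P(Z)$ in
$L^2(Q_T)$.

These convergences and \eqref{lim} give \eqref{A1}, \eqref{A2}, \eqref{bd} and
\eqref{ent} for the limit. To obtain \eqref{A3}, multiply it by
$0\le\psi\in C_c(0,T)$, integrate in $t$, and use weak lower semicontinuity on
the left. Proposition~\ref{exist} is proved.

\section{The vanishing of the artificial viscosity and pressure}\label{s4}

Let $(Z_k,u_k)$ be $(\ep_k,\delta_k)$-solutions, and write $R_k=r(Z_k)$ and
$\Pi_k=\Pi_{\delta_k}(Z_k)$. Assume that, for every $T$,
\begin{equation}\label{unif}
\|\Pi_k\|_{L^\infty L^1}+\|\sqrt{R_k}u_k\|_{L^\infty L^2}+\|u_k\|_{L^2H^1_0}\le C .
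\end{equation}
Throughout this section, constants are independent of $k$. We treat two cases
at once.
\begin{itemize}
\item[] \textbf{Case I.} $\delta_k=\delta>0$ is fixed, $\ep_k\to0$, and the
solutions are those of Proposition~\ref{exist}.
\item[] \textbf{Case II.} $\ep_k=0$ and $\delta_k\to0$. Here we put $\delta=0$.
\end{itemize}

\subsection{Passing to the limit}

By (P2), $R_k$ is bounded in $L^\infty L^{9/5}$. As before, the equations give
the equicontinuity required by Lemma~\ref{conv}. So we may assume \eqref{lim}
and \eqref{rel}, and also that $Z_k$ generates a Young measure $\nu$ as in
Lemma~\ref{young}. Then $Z=\av z$ and $R=\av r$.

\begin{proposition}\label{comp}
In both cases $Z_k\to Z$ in measure and $\Pi_k\to\Pi_\delta(Z)$ in $L^1(Q_T)$.
The limit $(Z,u)$ satisfies \eqref{A1} and \eqref{A2} with $\ep=0$. Moreover
$R\in L^2(Q_T)$, and $R\in L^{\beta+1}(Q_T)$ in Case I.
\end{proposition}

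We first prepare the test functions. Put $D_k=\partial_t+u_k\cdot\nabla$. Call
a field $w$ \emph{admissible} if it vanishes for $t$ near $0$ and $T$, and
\[
w\in L^\infty W^{1,3}\cap L^{\beta+1}W_0^{1,\beta+1},\qquad w_t\in L^2(Q_T).
\]
For each fixed $k$ we have $\Pi_k\in L^{1+1/\beta}(Q_T)$ and
$R_ku_k\in L^2(Q_T)$, while $R_ku_k\otimes u_k$ and $\ep_k\nabla(R_ku_k)$
belong to $L^1L^{3/2}$. Smoothing $w$ first in $t$ and then in $x$, we deduce
from \eqref{A2} that
\begin{equation}\label{test}
\int_{Q_T}\big[\Pi_k\dv w-a(u_k,w)\big]
=\int_{Q_T}\big[\ep_k\nabla(R_ku_k):\nabla w-R_ku_k\cdot D_kw\big]
\end{equation}
for every admissible $w$. The terms containing $\ep_k$ are absent in Case II.
In Case I, \eqref{bd} and $H_0^1\subset L^6$ give
\begin{equation}\label{small}
\|\ep_k\nabla(R_ku_k)\|_{L^1L^{3/2}}+\|\ep_k\nabla Z_k\|_{L^2(Q_T)}\le C\sqrt{\ep_k},
\qquad \|R_k(1+|u_k|)\|_{L^2(Q_T)}\le C .
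\end{equation}

For $\kappa\ge0$ we shall use the following functions of $z\in K$:
\[
g_\kappa=\frac r{1+\kappa r},\qquad \ell_\kappa=r\log g_\kappa .
\]
Differentiation shows that $\ell_\kappa^\sharp=g_\kappa$ and
$|g_\kappa^\sharp|\le g_\kappa$.

\begin{lemma}\label{pot}
Let $g=r$ in Case I. In Case II, let $g=r^{1/5}$ or $g=g_\kappa$ with
$\kappa>0$. Suppose that $g(Z_k)$ is bounded in $L^\infty L^s$, where
$9\le s<\infty$, and put $\frac1q=\frac1s+\frac16$. Let $W_k=\mathcal Ag(Z_k)$,
where $\mathcal A$ is $\mathcal B$ or $\mathcal N$. Then
$W_k\in L^{\beta+1}W^{1,\beta+1}$ and $\partial_tW_k=V_k+E_k$, with
\[
\|W_k\|_{L^\infty W^{1,s}}+\|V_k\|_{L^2L^q}\le C,\qquad
\|E_k\|_{L^2(Q_T)}\le C\sqrt{\ep_k}.
\]
\end{lemma}

\begin{proof}
The assertions about $W_k$ itself follow from Lemma~\ref{bog} and $g\le1+r$. By
\eqref{A1} in Case I and Lemma~\ref{ren} in Case II, every
$\zeta\in C^\infty(\overline\Omega)$ satisfies
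\[
\frac d{dt}\int_\Omega g(Z_k)\zeta=\int_\Omega g(Z_k)u_k\cdot\nabla\zeta
-\int_\Omega\zeta\,g^\sharp(Z_k)\dv u_k-\ep_k\int_\Omega\nabla R_k\cdot\nabla\zeta .
\]
Apply $\mathcal A$ to the three functionals on the right. The first is bounded
in $L^2(W^{1,q'})^*$. Since $|g^\sharp|\le g$, the second is bounded in
$L^2L^m$ with $\frac1m=\frac1s+\frac12$, and $W^{1,m}\subset L^q$. The images
of these two make up $V_k$. The image of the third is $E_k$, and it is
estimated by \eqref{small}.
\end{proof}

\begin{lemma}\label{press}
Let $\theta=1$ in Case I and $\theta=\frac15$ in Case II. Then
$\int_{Q_T}\Pi_kR_k^\theta\le C$.
\end{lemma}

\begin{proof}
In both cases $R_k^\theta$ is bounded in $L^\infty L^9$. Apply Lemma~\ref{pot}
with $W_k=\mathcal BR_k^\theta$, $s=9$ and $q=\frac{18}5$. Let
$\psi\in C_c^\infty(0,T)$ satisfy $0\le\psi\le1$ and $\int|\psi'|\le2$. With
$w=\psi W_k$, identity \eqref{test} reads
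\begin{align*}
\int_{Q_T}\psi\,\Pi_kR_k^\theta
={}&\int_{Q_T}\psi\Big[\frac{\Pi_k}{|\Omega|}\int_\Omega R_k^\theta
+a(u_k,W_k)+\ep_k\nabla(R_ku_k):\nabla W_k\Big]\\
&-\int_{Q_T}R_ku_k\cdot(\psi'W_k+\psi E_k)
-\int_{Q_T}\psi R_ku_k\cdot(V_k+u_k\cdot\nabla W_k).
\end{align*}
The first two integrals on the right are bounded by \eqref{unif}, \eqref{small}
and $W^{1,9}\subset L^\infty$. In the last, $R_ku_k$ is bounded in
$L^2L^{18/13}$, and $V_k+u_k\cdot\nabla W_k$ is bounded in the dual space
$L^2L^{18/5}$. Now let $\psi\uparrow1$.
\end{proof}

We have $C^{-1}R_k^{9/5}-C\le\Pi_k\le C(1+R_k^\beta)$. Lemma~\ref{press}
therefore shows that
\begin{equation}\label{int}
R_k\text{ is bounded in }L^2(Q_T),\qquad
\Pi_k\text{ is bounded in }L^p(Q_T),\quad p=1+\theta/\beta .
\end{equation}
In Case I it also bounds $R_k$ in $L^{\beta+1}(Q_T)=L^{p'}(Q_T)$. The
difference $\Pi_k-\Pi_\delta(Z_k)=(\delta_k-\delta)R_k^\beta$ is nonnegative
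and tends to zero in measure. Hence
\begin{equation}\label{wp}
\Pi_k\wto\av{\Pi_\delta}\quad\text{in }L^p(Q_T).
\end{equation}
By \eqref{lim}, \eqref{small} and \eqref{datalim}, the limit satisfies
\eqref{A1} with $\ep=0$. Since $Z\in L^2(Q_T)$, Lemma~\ref{ren} applies to
$(Z,u)$, with initial value $Z_{0,\delta}$.

\subsection{The effective viscous flux}

From now on $g=g_\kappa$, where $\kappa=0$ in Case I and $\kappa>0$ in Case II.
In both cases $g(Z_k)$ is bounded in $L^\infty L^{18}\cap L^{p'}(Q_T)$ and
converges weakly to $\av g$.

\begin{lemma}\label{flux}
For every $\phi\in C_c^\infty(Q_T)$,
\[
\int_{Q_T}\phi\,\big[\Pi_k-(2\mu+\lambda)\dv u_k\big]\big[g(Z_k)-\av g\big]\to0 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{pot} with $W_k=\mathcal Ng(Z_k)$, $s=18$ and $q=\frac92$. The
sequence $W_k$ is bounded in $H^1(Q_T)\cap L^\infty(Q_T)$, and its weak limit
is $W=\mathcal N\av g$. By Rellich's theorem,
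\begin{equation}\label{strong}
W_k\to W\quad\text{in }L^m(Q_T)\text{ for every }m<\infty .
\end{equation}
The limit satisfies $W\in L^\infty W^{1,18}\cap L^{\beta+1}W^{1,\beta+1}$ and
$W_t\in L^2L^{9/2}$. Thus $w_k=\phi(W_k-W)$ is admissible, and
\begin{equation}\label{wk}
\|w_k\|_{L^\infty W^{1,18}}+\|D_kw_k-\phi E_k\|_{L^2L^{9/2}}\le C .
\end{equation}

Take $w=w_k$ in \eqref{test}. We have
\begin{gather*}
\dv w_k=\phi\,[g(Z_k)-\av g]+\nabla\phi\cdot(W_k-W),\qquad
\curl w_k=\nabla\phi\times(W_k-W),\\
\int_\Omega a(u_k,w_k)=\int_\Omega\big[\mu\curl u_k\cdot\curl w_k
+(2\mu+\lambda)\dv u_k\dv w_k\big].
\end{gather*}
By \eqref{int} and \eqref{strong}, the left side of \eqref{test} equals the
integral in the lemma plus $o(1)$. On the right side, the term with $\ep_k$
tends to zero by \eqref{small}. It remains to show that
\begin{equation}\label{inertia}
\int_{Q_T}R_ku_k\cdot D_kw_k\to0 .
\end{equation}

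Fix $v\in C_c^\infty(Q_T)^3$. The function $v\cdot w_k$ belongs to $H^1(Q_T)$
and has compact support, so it may be used in \eqref{A1}. Adding the two
components gives
\[
\int_{Q_T}R_kv\cdot D_kw_k=-\int_{Q_T}R_kw_k\cdot D_kv
+\ep_k\int_{Q_T}\nabla R_k\cdot\nabla(v\cdot w_k).
\]
The right side tends to zero by \eqref{small} and \eqref{strong}, because
$R_kD_kv$ is bounded in $L^{9/7}(Q_T)$. Also
$\int_{Q_T}\phi R_k(u_k-v)\cdot E_k\to0$, by \eqref{small} in Case I and
because $E_k=0$ in Case II. Hence \eqref{wk}, H\"older's inequality and
\eqref{rel} give
\begin{align*}
\limsup_k\Big|\int_{Q_T}R_ku_k\cdot D_kw_k\Big|
&\le C\limsup_k\|R_k(u_k-v)\|_{L^2L^{9/7}}\\
&\le C\limsup_k\|R_k\|_{L^\infty L^{9/5}}^{1/2}\Big(\int_{Q_T}R_k|u_k-v|^2\Big)^{1/2}\\
&\le C\|u-v\|_{L^2H^1_0}.
\end{align*}
The constant does not depend on $v$. Letting $v\to u$ in $L^2H^1_0$ proves
\eqref{inertia}.
\end{proof}

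\subsection{The weak limit of the pressure}

\begin{proof}[Proof of Proposition~\ref{comp}]
It suffices to show that $\nu_{x,t}$ is a Dirac mass a.e. Indeed, then
$Z_k\to Z$ in measure, and $\Pi_k\to\Pi_\delta(Z)$ in $L^1$ by \eqref{int}.
Together with \eqref{lim} and \eqref{datalim}, this allows us to pass to the
limit in \eqref{A2}. The other assertions have already been proved.

\medskip\noindent\emph{Step 1. The measure $\nu_{x,t}$ is carried by a ray.}
Take $b=|z|$, for which $b^\sharp=0$. By \eqref{ent} in Case I and \eqref{ren3}
in Case II, $\int_{Q_T}|Z_k|\le T\int_\Omega|Z_{0,\delta_k}|$. Passing to the
limit and applying \eqref{ren3} to $Z$, we get
\[
\int_{Q_T}\av{|z|}\le T\int_\Omega|Z_{0,\delta}|=\int_{Q_T}|Z|=\int_{Q_T}|\av z| .
\]
So the triangle inequality $|\av z|\le\av{|z|}$ is an equality a.e. Since the
norm is Euclidean, $\nu_{x,t}$ is carried by a single ray from the origin.

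\medskip\noindent\emph{Step 2. Monotonicity on the ray.}
By (P3), both $\Pi_\delta$ and $g$ are non-decreasing along every ray. For $z$
and $z'$ on the same ray we thus have
\[
\Pi_\delta(z)g(z)+\Pi_\delta(z')g(z')\ge\Pi_\delta(z)g(z')+\Pi_\delta(z')g(z).
\]
Integrating against $\nu_{x,t}\otimes\nu_{x,t}$ gives Chebyshev's inequality
$\av{\Pi_\delta g}\ge\av{\Pi_\delta}\av g$. Let $0\le\phi\in C_c^\infty(Q_T)$.
Since $\Pi_k\ge\Pi_\delta(Z_k)$, Lemma~\ref{young}(ii) and \eqref{wp} yield
\[
\liminf_k\int_{Q_T}\phi\,\Pi_k\big[g(Z_k)-\av g\big]
\ge\int_{Q_T}\phi\big[\av{\Pi_\delta g}-\av{\Pi_\delta}\av g\big]\ge0 .
\]
By Lemma~\ref{flux}, it follows that
\begin{equation}\label{sign}
\liminf_k\int_{Q_T}\phi\,g(Z_k)\dv u_k\ge\int_{Q_T}\phi\,\av g\dv u .
\end{equation}
The sequence $g(Z_k)\dv u_k$ is bounded in $L^{9/5}(Q_T)$. By approximation,
\eqref{sign} also holds for $\phi=T-t$.

\medskip\noindent\emph{Step 3. The total density does not oscillate.}
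Take $b=\ell_\kappa$, for which $b^\sharp=g_\kappa$. Lemma~\ref{ren} applies
with $m=2$ in Case I and with $m=1$ in Case II. By \eqref{ent} in Case I and
\eqref{ren3} in Case II,
\[
\int_{Q_T}\big[\ell_\kappa(Z_k)+(T-t)g_\kappa(Z_k)\dv u_k\big]
\le T\int_\Omega\ell_\kappa(Z_{0,\delta_k}).
\]
Pass to the limit using \eqref{sign}, and subtract \eqref{ren3} for $Z$. The
result is
\begin{equation}\label{defect}
\int_{Q_T}\big[\av{\ell_\kappa}-\ell_\kappa(Z)\big]
\le T\,\|g_\kappa(Z)-\av{g_\kappa}\|_{L^2(Q_T)}\,\|\dv u\|_{L^2(Q_T)} .
\end{equation}
In Case I the right side is zero, because $g_0=r$ is linear. In Case II, let
$\kappa\downarrow0$. Both $g_\kappa(Z)$ and $\av{g_\kappa}$ increase to
$R\in L^2(Q_T)$, so the right side tends to zero. On the left we use
$0\le\ell_0-\ell_\kappa\le\kappa r^2$ and $\av{r^2}\in L^1(Q_T)$, which follows
from \eqref{int}. In both cases we obtain
\[
\int_{Q_T}\big[\av{r\log r}-R\log R\big]\le0 .
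\]
The function $s\log s$ is strictly convex and $R=\av r$. By Jensen's
inequality, $\nu_{x,t}$ is carried by the segment $\{r=R(x,t)\}$ a.e. This
segment meets the ray of Step 1 in exactly one point, so $\nu_{x,t}$ is a Dirac
mass.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

Fix $\delta\in(0,1)$, and take the solutions of Proposition~\ref{exist} with
$\ep_k\to0$. They satisfy \eqref{unif} by \eqref{bd}, so
Proposition~\ref{comp} applies in Case I. The sequence $P(Z_k)$ converges in
measure and is bounded in $L^{10}(Q_T)$, so it converges in $L^2(Q_T)$.
Inequality \eqref{A3} then passes to the limit as in Section~\ref{s3}, and the
limit $(Z,u)$ is a $(0,\delta)$-solution.

Apply \eqref{ren2} to this solution with $b=G$ and $m=\beta/10$, and add the
result to \eqref{A3}. Since $G^\sharp=P$, the integrals of $P(Z)\dv u$ cancel.
For a.e.\ $t$ we obtain
\begin{equation}\label{edelta}
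\int_\Omega\Big(\frac{R|u|^2}2+G(Z)+\frac{\delta R^\beta}{\beta-1}\Big)(t)+\int_{Q_t}a(u,u)
\le\int_\Omega\Big(\frac{|\omega_0|^2}2+G(Z_{0,\delta})+\frac{\delta R_{0,\delta}^\beta}{\beta-1}\Big).
\end{equation}
By \eqref{datalim} and (P2), the right side tends to that of \eqref{energy} as
$\delta\to0$.

Now take these solutions with $\delta_k\to0$. They satisfy \eqref{unif} by
\eqref{edelta} and (P2), so Proposition~\ref{comp} applies in Case II. The
limit satisfies \eqref{A1} and \eqref{A2} with $\ep=\delta=0$ and is weakly
continuous in time by \eqref{lim}. This gives the second and third items of
Definition~\ref{def}. Integrating \eqref{edelta} against
$0\le\psi\in C_c(0,T)$, and using \eqref{lim}, Fatou's lemma and weak lower
semicontinuity, we obtain \eqref{energy}. The first item follows from
\eqref{energy} and (P2). Finally $Z\in L^2(Q_T)$, so Lemma~\ref{ren}, applied
to $z\mapsto b(z_1)$ and $z\mapsto b(z_2)$, gives the fourth item.
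\hfill$\Box$

\end{document}
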